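\documentclass[pra,reprint,aps,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\result}[1]{\medskip\noindent\textbf{Result #1.}}

\begin{document}
\title{Which initial conditions never generate quantum discord in the Tavis--Cummings model?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Restrepo and Rodr\'iguez found, in each excitation manifold of the resonant Tavis--Cummings model, one state for which two atoms have zero discord at all times, and used it to propose a discord gate. We determine all such states among the mixtures of manifolds and, with no symmetry or energy assumption, among all uncorrelated atom--field states. The uncorrelated ones form exactly two families. In the first, the photon statistics are those of a Gaussian state whose two quadratures have independent temperatures, fixed by the atomic populations. In the second, the atoms are in a pure product state and the field is a squeezed vacuum. The classification rests on a law valid for every initial state: if $\langle\sigma^z_1\sigma^z_2\rangle$ changes in time, the atoms have discord at some time. For three or more atoms, the only phase-invariant uncorrelated states with finite photon moments that stay classical are the Gibbs states. Finally, the discord switched on by one photon falls at least as $n^{-4}$ in the original gate with $n$ photons, and at least as $n^{-2}$ in any gate confined to one manifold. The new states give a signal at least of order $n^{-1}$.
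\end{abstract}
\maketitle

\section{Introduction}

Entanglement does not exhaust the quantum correlations of a mixed state. The quantum discord \cite{Zurek,Vedral} detects correlations that are disturbed by every local measurement, and it is positive for most separable states. Indeed, the states without discord form a nowhere dense set of measure zero \cite{Acin}. An evolution that stays in this set forever is therefore exceptional, and one may hope to list all such evolutions in a given model.

Few examples are known. Arsenijevi\'c et al.\ \cite{Dugic} built a Markovian one in which the environment acts on only one party, and they named a common environment as an obstacle. A common cavity mode does correlate two atoms very easily: even a thermal field can entangle them \cite{Kim}. Li, Yi and Ficek \cite{Ficek} studied the zeros of discord for X states and followed them in the dispersive Tavis--Cummings model. The closest work is that of Restrepo and Rodr\'iguez \cite{RR}, on the resonant model. Within a one-parameter family of entangled atom--field states they located numerically, in each excitation manifold, a state with zero atomic discord at all times. Since injecting photons makes the discord positive, they proposed these states as ``quantum discord gates'' that count photons. It is natural to ask which other states have this property, whether initial atom--field correlations are needed, and how large the signal of a gate can be.

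Here we answer these questions. We call an initial state \emph{discord-free} if the atoms have zero discord for all $t\ge0$. Our main result (Result 3) is the complete list of discord-free states $\tau\otimes\varphi$, where $\tau$ is any state of two atoms and $\varphi$ any state of the field. Coherences between manifolds make this a nonlinear problem with infinitely many unknowns, because the optimal measurement may move in time. We solve it through the arithmetic of the Rabi frequencies. Arithmetic properties of these frequencies have been used before for other purposes, for example for the one-atom maser \cite{Bruneau}.

Section II fixes the model, and Sec.~III collects what we need about discord. Section IV treats arbitrary states, mixtures of manifolds, uncorrelated states, larger numbers of atoms, and gates. Section V discusses the results and their limits.

\section{Tavis--Cummings model}

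At resonance, and in the interaction picture, the Hamiltonian \cite{TC} is
\begin{equation}
V=a^\dagger J_-+aJ_+,\qquad J_\pm=\textstyle\sum_i\sigma_i^\pm ,
\end{equation}
in units where the coupling is one. The change of picture is a local unitary and leaves discord unchanged. Except in Sec.~IV\,D there are two atoms. We use the triplet $\ket\up=\ket{++}$, $\ket\dn=\ket{--}$, $\ket T=(\ket{+-}+\ket{-+})/\sqrt2$, and the singlet $\ket S=(\ket{+-}-\ket{-+})/\sqrt2$.

The excitation number is conserved. The manifold $\Lambda_n$, $n\ge0$, is spanned by $\ket{T_n}=\ket{T,n}$, $\ket{S_n}=\ket{S,n}$ and
\begin{align}
\ket{B_n}&=u_n\ket{\up,n-1}+v_n\ket{\dn,n+1},\nonumber\\
\ket{D_n}&=v_n\ket{\up,n-1}-u_n\ket{\dn,n+1},
\end{align}
where $u_n^2=n/(2n+1)$, $v_n^2=(n+1)/(2n+1)$, and $\ket{D_0}$ is absent. The ground state $\ket{\dn,0}$ forms $\Lambda_{-1}$. The operator $V$ annihilates $\ket{S_n}$, $\ket{D_n}$ and $\ket{\dn,0}$. Its other eigenvectors are
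\begin{equation}
\ket{E_n^\pm}=\frac{\ket{T_n}\pm\ket{B_n}}{\sqrt2},
\end{equation}
with eigenvalues $\pm\Omega_n$, $\Omega_n=\sqrt{4n+2}$. Let $\Pi_n$ project on the span of $\ket{T_n}$ and $\ket{B_n}$.

We write $\varrho$ for the initial total state, $\varrho^n_{TB}=\bra{T_n}\varrho\ket{B_n}$ and so on for its elements, and $\rho(t)$ for the atomic state. The singlet population $P_S$ is constant. The population of $\ket T$ is
\begin{align}
P_T(t)=\sum_n\big[&\varrho^n_{TT}\cos^2\Omega_nt+\varrho^n_{BB}\sin^2\Omega_nt\nonumber\\
&-\im\varrho^n_{TB}\,\sin2\Omega_nt\big].\label{PT}
\end{align}

\section{Classical and quantum correlations}

\subsection{States without discord}

The discord $\cD$ is the smallest loss of mutual information, in bits, caused by a von Neumann measurement on atom 2. It vanishes if and only if $\rho=\sum_k\rho_k\otimes\ket{e_k}\bra{e_k}$ for some orthonormal basis \cite{Zurek,Dakic}. Let $b_j=\langle\sigma_2^j\rangle$ and $R_{ij}=\langle\sigma_1^i\sigma_2^j\rangle$. Then $\cD=0$ is equivalent to
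\begin{equation}
\mathbf b=\beta\,\mathbf e,\qquad R=\mathbf c\,\mathbf e^{\mathsf T}\label{rank}
\end{equation}
for some unit vector $\mathbf e$, vector $\mathbf c$ and number $\beta$. Define $b_+=\langle\sigma_2^+\rangle$ and
\begin{gather}
Z=\langle\sigma_1^z\sigma_2^z\rangle,\quad G=\langle\sigma_1^+\sigma_2^-\rangle,\quad F=\langle\sigma_1^+\sigma_2^+\rangle,\nonumber\\
L_1=\langle\sigma_1^+\sigma_2^z\rangle,\quad L_2=\langle\sigma_1^z\sigma_2^+\rangle .
\end{gather}
Substituting Eq.~(\ref{rank}) gives
\begin{gather}
L_1L_2=FZ,\qquad L_1L_2^*=GZ,\nonumber\\
|F|=|G|,\qquad b_zG=b_+^*L_1 .\label{minors}
\end{gather}
For every initial state, $Z=1-2(P_T+P_S)$ and
\begin{align}
\re G&=\tfrac12(P_T-P_S)=\tfrac14(1-Z)-P_S,\nonumber\\
\im G&=\sum_n\big[\im\varrho^n_{TS}\cos\Omega_nt-\re\varrho^n_{BS}\sin\Omega_nt\big].\label{G}
\end{align}

\subsection{Bounds for X states}

If $\varrho$ is a mixture of states lying in single manifolds, $G$ is the only coherence of $\rho$. In that case
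\begin{equation}
-\log_2(1-|G|^2)\le\cD\le2|G| .\label{bounds}
\end{equation}
For the upper bound, measure $\sigma_2^z$. The loss is the weight of the block $\{\ket{+-},\ket{-+}\}$ times the relative entropy of coherence of the normalized block. For a qubit the latter is at most twice the modulus of the off-diagonal element \cite{Rana}.

For the lower bound we use recoverability, as in Ref.~\cite{Wilde}. Dilate a measurement as $\ket{e_k}\mapsto\ket k_X\ket k_E$, which gives a state $\omega_{1XE}$. The loss equals $I(1{:}E|X)$. By the Fawzi--Renner theorem \cite{FR}, it is at least $-\log_2f$, where $f$ is the squared fidelity between $\omega$ and $\omega'=\sum_{k=1,2}\rho_k\otimes\mathcal R(\ket k\bra k)$ for some channel $\mathcal R:X\to XE$. The transverse Bloch vectors of $\rho_1$ and $\rho_2$ sum to zero, so some transverse unit vector $\mathbf n$ is orthogonal to both. Hence $\mathbf n\cdot\boldsymbol\sigma_1$ times any observable of $XE$ has zero mean in $\omega'$. The transverse block of $R$ is $2|G|$ times an orthogonal matrix, so one such product, of norm one, has mean $2|G|$ in $\omega$. Thus $\|\omega-\omega'\|_1\ge2|G|$, and the Fuchs--van de Graaf inequality gives $f\le1-|G|^2$.

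\section{Dynamics of quantum correlations}

\subsection{Arbitrary initial states}

\result{1} \emph{Let $\varrho$ be any discord-free state. Then:}

(i) \emph{$Z$ is constant in time. Equivalently, $\varrho^n_{TT}=\varrho^n_{BB}$ and $\im\varrho^n_{TB}=0$ for all $n\ge0$.}

(ii) \emph{$\Pi_n\varrho\,\Pi_{n+1}=0$ for all $n\ge0$.}

(iii) \emph{If $Z\ne0$, also $\Pi_n\varrho\,\Pi_{n+2}=0$ for all $n\ge0$.}
\medskip

The equivalence in (i) follows from Eq.~(\ref{PT}). To prove the rest, we first replace time by independent angles. Write $2n+1=\mu_n^2d_n$ with $d_n$ squarefree. Then $\mu_n$ is odd and $\Omega_n=\mu_n\sqrt{2d_n}$. Since $d_n\equiv2n+1\pmod 8$, the numbers $d_n,d_{n+1},d_{n+2}$ are distinct.

Introduce an angle $\theta_d$ for each odd squarefree $d$, and replace $\Omega_nt$ by $\vartheta_n=\mu_n\theta_{d_n}$. Every atomic mean value becomes a Fourier series on the torus of all the angles. It converges absolutely, because an atomic operator connects a manifold only to manifolds at most two steps away, and $|\varrho_{jk}|\le(\varrho_{jj}+\varrho_{kk})/2$. The numbers $\sqrt{2d}$ are rationally independent \cite{Bes}, so by Kronecker's theorem the line $\theta_d=\sqrt{2d}\,t$ is dense. By continuity, Eqs.~(\ref{rank}) and (\ref{minors}) hold on the whole torus.

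Apart from constants, only the following modes occur:
\begin{itemize}
\item $Z$ and $\re G$ contain $e^{\pm2i\vartheta_n}$.
\item $\im G$ and $L_1-L_2$ contain $e^{\pm i\vartheta_n}$, since these operators only connect the singlet to the triplet.
\item $L_1+L_2$ contains $e^{\pm i\vartheta_n}$ and $e^{i(\pm\vartheta_n\pm\vartheta_{n+1})}$.
\item $F$ contains $e^{\pm i\vartheta_n}$ and $e^{i(\pm\vartheta_n\pm\vartheta_{n+2})}$.
\end{itemize}
We sort modes by their parity under the shifts $\theta_d\to\theta_d+\pi$. For a function $f$, let $f_\emptyset$ be the part that is even in every angle, $f_d$ the part odd only in $\theta_d$, and $f_{dd'}$ the part odd only in $\theta_d$ and $\theta_{d'}$. A mode is \emph{mixed} if it depends on two or more angles.

\emph{Step 1: $L_1$ and $L_2$ have no mixed modes.} They have the same mixed parts $L_{dd'}$. The even part of $FZ$ is a constant times $Z$ and has no mixed modes. By the first identity in (\ref{minors}), no $L_{dd'}^2$ has mixed modes.

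Order the pair so that $d'\equiv d+2\pmod8$. A mode $e^{i(\mu\theta_d+\mu'\theta_{d'})}$ of $L_{dd'}$ has $d\mu^2=2n+1$ and $d'\mu'^2=2n+3$ for some $n$. So it lies on the hyperbola
\begin{equation}
d'\mu'^2-d\mu^2=2 .
\end{equation}
A line meets a hyperbola in at most two points, so no point of it is the midpoint of two others. The coefficient of the mixed mode $(2\mu,2\mu')$ in $L_{dd'}^2$ is therefore the square of the coefficient of $(\mu,\mu')$ in $L_{dd'}$. Hence $L_{dd'}=0$.

These coefficients are the numbers $\bra{E_n^\epsilon}\varrho\ket{E_{n+1}^{\epsilon'}}$, $\epsilon,\epsilon'=\pm$, multiplied by
\begin{equation}
\bra{E_{n+1}^{\epsilon'}}\sigma_1^+\sigma_2^z\ket{E_n^\epsilon}=\frac{\epsilon'u_{n+1}-\epsilon v_n}{2\sqrt2}.
\end{equation}
This factor is nonzero because $u_{n+1}<1/\sqrt2<v_n$. This proves (ii).

\emph{Step 2: $Z$ depends on at most one angle.} By Step 1, the even part of $L_1L_2^*$ has no mixed modes. The second identity in (\ref{minors}), with Eq.~(\ref{G}), shows that $Z^2$ has none either. But $Z$ is a sum of functions of single angles, and the product of two nonconstant terms would contain a mixed mode. So $Z$ depends on at most one angle, say $\theta_{d_*}$.

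\emph{Step 3: $ZF_{dd'}=0$.} Let $\xi=(R_{xz},R_{yz})^{\mathsf T}$ and $\eta=(R_{zx},R_{zy})^{\mathsf T}$, and let $W$ be the transverse block of $R$. Equation (\ref{rank}) gives $\xi\eta^{\mathsf T}=ZW$. By Step 1, its even part and its $dd'$ part are
\begin{gather}
\xi_\emptyset\eta_\emptyset^{\mathsf T}+\textstyle\sum_d\xi_d\eta_d^{\mathsf T}=ZW_\emptyset,\label{even}\\
\xi_d\eta_{d'}^{\mathsf T}+\xi_{d'}\eta_d^{\mathsf T}=ZW_{dd'} .\label{odd}
\end{gather}
The right side of (\ref{even}) depends only on $\theta_{d_*}$, so $\xi_d\eta_d^{\mathsf T}$ is constant for $d\neq d_*$. Each component of $\xi_d$ is real, continuous and changes sign under $\theta_d\to\theta_d+\pi$, so it has a zero. The constant is therefore zero, and at each value of $\theta_d$ either $\xi_d=0$ or $\eta_d=0$.

In every pair $d,d'$, at least one member differs from $d_*$. So the left side of (\ref{odd}) has rank at most one. The right side comes only from $F_{dd'}$, and is real, symmetric and traceless. Such a $2\times2$ matrix of rank at most one is zero.

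\emph{Step 4: $Z$ is constant.} Average $R$ over a point of the torus and the point with all angles shifted by $\pi$. The average has rank at most two. Wherever $Z\ne0$, Steps 1 and 3 show that it equals
\begin{equation}
R_\emptyset=R_0+Z\,\mathrm{diag}(-\tfrac12,-\tfrac12,1)
\end{equation}
with a fixed matrix $R_0$. The condition $\det R_\emptyset=0$ is a cubic equation in $Z$ with leading coefficient $1/4$. Thus $Z$ takes at most four values, counting zero, and by continuity it is constant. This proves (i).

If $Z\neq0$, Step 3 now gives $F_{dd'}=0$. The coefficients of $F_{dd'}$ are $\epsilon\epsilon'u_{n+2}v_n\bra{E_n^\epsilon}\varrho\ket{E_{n+2}^{\epsilon'}}/2$, which proves (iii).

\subsection{Mixtures of manifolds}

These are the initial conditions of Ref.~\cite{RR}. They may contain any atom--field correlations.

\result{2} \emph{A state $\varrho=\oplus_n\varrho|_{\Lambda_n}$ is discord-free if and only if $\sum_n\varrho^n_{TT}=\sum_n\varrho^n_{SS}$ and, for all $n\ge0$,}
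\begin{equation}
\varrho^n_{TT}=\varrho^n_{BB},\quad \im\varrho^n_{TB}=\im\varrho^n_{TS}=\re\varrho^n_{BS}=0 .\label{lin}
\end{equation}
\emph{The only discord-free pure state in $\Lambda_n$, $n\geq1$, is $\ket{D_n}$.}
\medskip

Indeed, by Eq.~(\ref{bounds}) the state is discord-free exactly when $G\equiv0$. As the $\Omega_n$ are distinct, Eqs.~(\ref{PT}) and (\ref{G}) give the stated conditions. For a pure state in $\Lambda_n$, the amplitudes of $T_n$, $B_n$ and $S_n$ must have equal moduli. If they were nonzero, the ratios $T/B$ and $T/S$ would be real while $B/S$ is imaginary, which is impossible.

The states found in Ref.~\cite{RR} are thus the dark states $\ket{D_n}$. The parameter computed numerically there is $\alpha_0(n)=\sqrt{(n+1)/(2n+1)}$.

\subsection{Families of uncorrelated states}

Let $\varrho=\tau\otimes\varphi$, with Fock elements $\varphi_{kl}$ and photon distribution $q_k=\varphi_{kk}$.

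\result{3} \emph{For arbitrary density operators $\tau$ and $\varphi$, the state $\tau\otimes\varphi$ is discord-free if and only if it belongs to one of the following families.}

(a) \emph{The state $\tau$ is diagonal in the product basis, $\varphi_{k,k+1}=\varphi_{k,k+2}=0$ for all $k$, and for some $0\le x_2\le x_1<1$,}
\begin{gather}
\tau_{--}:(\tau_{+-}+\tau_{-+}):\tau_{++}=1:(x_1+x_2):x_1x_2,\label{pop}\\
\sum_kq_ks^k=\sqrt{\frac{(1-x_1)(1-x_2)}{(1-x_1s)(1-x_2s)}} .\label{gen}
\end{gather}
\emph{Here $\tau_{\pm\pm}$ are the four populations.}

(b) \emph{The state is pure and, for some complex $z$ with $|z|<1$, proportional to}
\begin{equation}
(\ket-+z\ket+)\otimes(\ket--z\ket+)\otimes e^{z^2a^{\dagger2}/2}\ket0 .\label{sq}
\end{equation}

Family (a) has a simple reading. Equation (\ref{pop}) holds for two independent thermal atoms with Boltzmann factors $x_1$ and $x_2$. Put $\bar n_i=x_i/(1-x_i)$. Equation (\ref{gen}) is the generating function $\prod_i[1+\bar n_i(1-s)]^{-1/2}$ of a centered Gaussian state with quadrature variances $\bar n_1+\frac12$ and $\bar n_2+\frac12$, whose photon distribution is given by Legendre polynomials \cite{Dodonov}. So if each quadrature has the temperature of one atom and the phase of the field is randomized, discord never appears. For $x_1\ne x_2$ this is not an equilibrium: $\varrho^1_{BD}$ is proportional to $(x_1-x_2)^2$, and energy oscillates between the atoms and the field.

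In family (b), the triplet part $\ket\dn-z^2\ket\up$ is the known two-atom dark state of a squeezed reservoir \cite{Palma,Agarwal}. A suitable singlet component turns it into a product state.

Below, $p_\up,p_T,p_\dn,p_S$ are the diagonal elements of $\tau$ in the triplet--singlet basis.

\emph{Sufficiency.} The state (\ref{sq}) is annihilated by $V$, because its field factor $\psi$ obeys $a\psi=z^2a^\dagger\psi$. The atoms therefore stay in a product state.

In family (a) there is no coherence between manifolds one or two steps apart, so $\rho(t)$ is the same as for the block-diagonal part of $\varrho$. All conditions of Result 2 are immediate except $\varrho^n_{TT}=\varrho^n_{BB}$, which reads
\begin{equation}
(2n+1)p_Tq_n=np_\up q_{n-1}+(n+1)p_\dn q_{n+1}.\label{rec}
\end{equation}
For $Q(s)=\sum q_ks^k$, this is $(p_\dn-2p_Ts+p_\up s^2)Q'=(p_T-p_\up s)Q$. When $p_\dn>0$, its solution is
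\begin{equation}
Q(s)=q_0\,[(1-x_1s)(1-x_2s)]^{-1/2},\label{Q}
\end{equation}
with $x_1+x_2=2p_T/p_\dn$ and $x_1x_2=p_\up/p_\dn$. These are Eqs.~(\ref{pop}) and (\ref{gen}).

\emph{Necessity when $p_T=0$.} Result 1(i) gives $\varrho^n_{BB}=0$ for all $n$. Since $\tau$ has zero discord, it is a mixture of product vectors whose second factors are pairwise parallel or orthogonal. Each of these vectors is orthogonal to $\ket T$, so it has the form $(c\ket-+z\ket+)\otimes(c\ket--z\ket+)$. For any eigenvector $\psi$ of $\varphi$ with nonzero weight, orthogonality to $\ket{B_n}$ gives
\begin{equation}
c^2\sqrt{n+1}\,\psi_{n+1}=z^2\sqrt n\,\psi_{n-1},\qquad n\ge0 .
\end{equation}
The case $c=0$ would force $\psi=0$, so we take $c=1$. Then $\psi\propto e^{z^2a^{\dagger2}/2}\ket0$, which is normalizable only if $|z|<1$. Two vectors $\ket--z\ket+$ with $|z|<1$ are never orthogonal. So $\tau$ and $\varphi$ are both pure, and we are in family (b).

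\emph{Necessity when $p_T>0$.} We proceed in four steps.

\emph{Step 1: $q_0,q_1,p_\dn>0$.} Result 1(i) reads $p_Tq_n=\varrho^n_{BB}$. Let $k$ be the first index with $q_k>0$. If $k\ge1$, the equation for $n=k-1$ gives $p_\dn=0$, and the one for $n=k$ then gives $p_Tq_k=0$, a contradiction. So $q_0>0$, and the equation for $n=0$ gives $p_\dn q_1=p_Tq_0>0$.

\emph{Step 2: coherences between neighbouring manifolds.} By Result 1(ii), the following elements vanish. Each line uses those above it.
\begin{align}
\bra{T_n}\varrho\ket{T_{n+1}}&=p_T\,\varphi_{n,n+1},\nonumber\\
\bra{B_0}\varrho\ket{T_1}&=\tau_{\dn T}\,q_1,\nonumber\\
\bra{T_0}\varrho\ket{B_1}&=u_1\tau_{T\up}\,q_0,\nonumber\\
\bra{B_n}\varrho\ket{B_{n+1}}&=u_nv_{n+1}\tau_{\up\dn}\,\varphi_{n-1,n+2}\quad(n\ge1).
\end{align}
Hence $\varphi_{n,n+1}=\tau_{\dn T}=\tau_{T\up}=0$, and all triplet elements of $\varrho$ between neighbouring manifolds vanish. In particular $L_1+L_2\equiv0$.

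\emph{Step 3: $\Pi_n\varrho\,\Pi_{n+2}=0$.} If $Z\ne0$, this is Result 1(iii). If $G\equiv0$, then $F\equiv0$ by (\ref{minors}), and the same conclusion follows from the coefficients of $F$. It remains to exclude the case $Z=0$, $G\not\equiv0$.

In that case $L_1^2=-L_1L_2=-FZ=0$, so $b_zG\equiv0$ on the torus by (\ref{minors}). Step 2 gives $\varrho^n_{BS}=\varrho^n_{TD}=0$. Using Result 1(i), we find
\begin{align}
G&=\tfrac12(p_T-p_S)+i\chi\im\tau_{TS},\quad\chi=\sum_nq_n\cos\vartheta_n,\nonumber\\
b_z&=b_\emptyset+\sum_n\beta_n\cos\vartheta_n,\nonumber\\
\beta_n&=4u_nv_n\re\varrho^n_{BD}-2q_n\re\tau_{TS},
\end{align}
where $b_\emptyset$ is a constant and the first term of $\beta_0$ is absent. Since $G\not\equiv0$, we have $b_z\chi\equiv0$.

We claim that $b_z\equiv0$. The parts $b_d$ of $b_z$ and $\chi_d$ of $\chi$ vanish at $\theta_d=\pi/2$. Also $\chi_1(0)\ge q_0>0$ and $\chi_3(0)\ge q_1>0$. Set $\theta_1=0$ or $\pi$, with all other angles equal to $\pi/2$. This gives $b_\emptyset\pm b_1(0)=0$, so $b_\emptyset=b_1(0)=0$, and likewise $b_3(0)=0$. Now fix any $d$ and $\theta_d$. Pick $d'\in\{1,3\}$ different from $d$, and set the angles other than $\theta_d,\theta_{d'}$ to $\pi/2$. At least one of the choices $\theta_{d'}=0,\pi$ makes $\chi\neq0$, and so $b_d(\theta_d)=0$. This proves the claim.

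From $\beta_0=0$ we get $\re\tau_{TS}=0$, and then $\re\varrho^n_{BD}=0$ for $n\ge1$. The conditions $b_z=Z=0$ at $t=0$ give $p_\up=p_\dn=1/4$. With $w_n=\re(\tau_{\up\dn}\varphi_{n-1,n+1})$,
\begin{align}
\re\varrho^n_{BD}&=\tfrac14u_nv_n(q_{n-1}-q_{n+1})+\frac{w_n}{2n+1},\nonumber\\
\varrho^n_{BB}&=\tfrac14(u_n^2q_{n-1}+v_n^2q_{n+1})+2u_nv_nw_n .
\end{align}
Eliminating $w_n$ gives $4\varrho^n_{BB}=(n+1)q_{n+1}-nq_{n-1}$. This must be nonnegative, so
\begin{equation}
q_{2k}\ge q_0\prod_{j=1}^k\frac{2j-1}{2j}\ge\frac{q_0}{2k}.
\end{equation}
Then $\sum_kq_k$ diverges, a contradiction.

\emph{Step 4: conclusion.} By Step 3, $\bra{T_n}\varrho\ket{T_{n+2}}=p_T\varphi_{n,n+2}$ vanishes, and then so does $\bra{B_0}\varrho\ket{B_2}=u_2\tau_{\dn\up}q_1$. The triplet block of $\tau$ is therefore diagonal. At $t=0$ this gives $F=0$. By (\ref{minors}) and Step 2, $G=L_1=L_2=0$ at $t=0$ as well. In particular $p_S=p_T$ and $R(0)=\mathrm{diag}(0,0,Z)$.

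Result 1(i) now becomes Eq.~(\ref{rec}), so $Q$ is given by Eq.~(\ref{Q}). By Pringsheim's theorem, a power series with nonnegative coefficients and finite radius of convergence is singular on the positive real axis. This excludes nonreal $x_i$. The $x_i$ have positive sum and nonnegative product, so both are nonnegative, and $Q(1)=1$ forces $x_i<1$. Therefore
\begin{equation}
Z=p_\up+p_\dn-2p_T=p_\dn(1-x_1)(1-x_2)>0 .
\end{equation}
By Eq.~(\ref{rank}), $\mathbf e$ and $\mathbf b$ point along the $z$ axis at $t=0$. The sum of the two Bloch vectors has no transverse part, because the triplet block is diagonal. So $\tau$ is diagonal in the product basis, and we are in family (a). This completes the proof.

Both families are invariant under exchange of the atoms, so the list does not depend on which atom is measured. Any field outside the list, such as a nonvacuum Fock or coherent state, leads to discord for \emph{every} atomic preparation.

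\subsection{Three or more atoms}

The freedom of having two temperatures is special to two atoms. Let $N_e$ be the number of excited atoms.

\result{4} \emph{Take $N\ge3$ atoms and $\varrho=\tau\otimes\varphi$. Suppose that $\tau$ commutes with $N_e$, and that $\varphi$ is diagonal with finite moments of all orders. Then the discord between each measured atom and the remaining atoms vanishes at all times if and only if $\tau\propto x^{N_e}$ and $q_k=(1-x)x^k$ for some $0\le x<1$.}
\medskip

These Gibbs states commute with $V$ and are diagonal, which proves sufficiency.

Conversely, zero discord for atom $i$ means that its conditional states, obtained by measuring the others, have collinear Bloch vectors. The state $\rho(t)$ is invariant under collective rotations about $z$, so their common axis is $z$. Hence $\rho(t)$ is diagonal at all times. We expand this condition in powers of $t$, which is allowed because all moments are finite.

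\emph{Second order.} Let $\bar n$ be the mean photon number, $x=\bar n/(\bar n+1)$, and $p$ the populations of $\tau$. Choose two atoms and a configuration $r$ of the others. The $t^2$ term of $\bra{+-r}\rho\ket{-+r}$ vanishes when
\begin{equation}
p_{++r}+x\,p_{--r}=\tfrac12(1+x)(p_{+-r}+p_{-+r}).\label{t2}
\end{equation}
Expand $p$ in tensor products of the independent one-atom vectors $(p_+,p_-)=(1,1)$ and $(x,1)$. Let $c_A$ be the coefficient of the product with $(x,1)$ on the set $A$ of atoms. Equation (\ref{t2}) becomes $c_{A\cup\{i\}}+c_{A\cup\{j\}}=0$ for distinct $i,j\notin A$.

For $N\ge3$, every nonempty proper subset belongs to a triple of subsets that are pairwise related in this way, so its coefficient is zero. Thus
\begin{equation}
\tau=\lambda\tau_\infty+(1-\lambda)\tau_x
\end{equation}
for some real $\lambda$. Here $\tau_\infty$ is maximally mixed and $\tau_x\propto x^{N_e}$ is normalized.

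Put $\delta_k=q_k-(1-x)x^k$ and $M_j=\sum_kk^j\delta_k$, so that $M_0=M_1=0$. Consider the off-diagonal observables $O_1=\sigma_1^+\sigma_2^-$ and $O_2=O_1\sigma_3^z$. The Gibbs state contributes nothing to them, so by linearity
\begin{equation}
\lambda\langle O_i\rangle_{\tau_\infty\otimes\varphi}+(1-\lambda)\langle O_i\rangle_{\tau_x\otimes\delta}=0\label{split}
\end{equation}
at all times. The Taylor coefficients are nested commutators with $V=\sum_iV_i$, where $V_i=a^\dagger\sigma_i^-+a\sigma_i^+$.

\emph{The second term.} The commutator of order $2j$ is a polynomial of degree at most $2j$ in $a,a^\dagger$. Its leading part is found by treating $a$ as a number. A classical field of unit amplitude rotates each atom by the angle $2t$. Hence, if $M_0=\dots=M_{j-1}=0$, the $t^{2j}$ coefficients of $\langle O_1\rangle_{\tau_x\otimes\delta}$ and $\langle O_2\rangle_{\tau_x\otimes\delta}$ are $M_j$ times those of
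\begin{equation}
\tfrac14\gamma^2\sin^22t\quad\text{and}\quad\tfrac14\gamma^3\sin^22t\cos2t ,\label{cl}
\end{equation}
where $\gamma=(x-1)/(x+1)\neq0$. In the first function all even orders from $t^2$ on are nonzero. In the second, the order $t^4$ is nonzero.

\emph{The first term at fourth order.} In $\tau_\infty$, atom $i$ can be traced out right after the last commutator with $V_i$, and
\begin{equation}
\tr_i[V_i,X]=[a^\dagger,\tr_i\sigma_i^-X]+[a,\tr_i\sigma_i^+X].
\end{equation}
This operation lowers the degree in $a,a^\dagger$ by at least one. Any other commutator raises it by at most one. A fourfold commutator involving three or more atoms therefore gives zero. Moreover, every atom appearing in $O_i$ must be involved, or its trace vanishes.

So the $t^4$ coefficient is zero for $O_2$, and for $O_1$ it equals its value for two atoms. By Eqs.~(\ref{PT}) and (\ref{G}), that value is
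\begin{equation}
\tfrac16\sum_n(2n+1)\big[(2n+1)q_n-nq_{n-1}-(n+1)q_{n+1}\big]=-\tfrac13 .
\end{equation}

At order $t^4$, Eq.~(\ref{split}) for $O_2$ gives $(1-\lambda)M_2=0$, and for $O_1$ it then gives $\lambda=0$. Induction with the first function in (\ref{cl}) now gives $M_j=0$ for every $j$. A geometric distribution has a finite exponential moment and is determined by its moments. Hence $\delta=0$, which proves Result 4.

\subsection{Quantum discord gates}

As in Ref.~\cite{RR}, injecting $m$ photons means applying the shift $\ket k\mapsto\ket{k+m}$ to the field. The signal of a gate is the discord that appears after injection into a discord-free state.

\result{5} \emph{For $n\geq1$, the signal of the gate $\ket{D_n}$ is at most $m^2/(16n^4)$. The signal of any discord-free state in $\Lambda_n$ is at most $m/(2n^2)$. In contrast, for every mean photon number $\bar n$, family (a) contains a state whose time-averaged signal for one injected photon obeys}
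\begin{equation}
\overline{\cD}\ \ge\ \frac{1+2\bar n}{32\ln2\,(1+4\bar n)^2}.\label{new}
\end{equation}

Identify $\Lambda_{n+m}$ with $\Lambda_n$ through the shift. Up to a change of time scale, the new Hamiltonian is $\mathcal UV\mathcal U^\dagger$, where $\mathcal U$ rotates the $(\up,\dn)$ plane by an angle $\phi$ with
\begin{equation}
\sin\phi=u_{n+m}v_n-u_nv_{n+m}\le\frac m{4n^2}.
\end{equation}
The inequality follows from $(n+m)(n+1)-n(n+m+1)=m$. For $\ket{D_n}$ we get $2|G|=P_T\le\sin^2\phi$, and Eq.~(\ref{bounds}) gives the first claim.

In general, $\mathcal U$ commutes with $\sigma_1^+\sigma_2^-$. So the new $G$ equals the old one evaluated on $\mathcal U^\dagger\varrho\,\mathcal U$. This state lies within $2\sin\phi$ of $\varrho$ in trace norm, because $|\bra\psi\mathcal U\ket\psi|\ge\cos\phi$ for every unit vector. The Hermitian part of any phase multiple of $\sigma_1^+\sigma_2^-$ has norm $1/2$. Hence $|G|\le\sin\phi$, which gives the second claim.

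For the third claim, take $\tau$ and $\varphi$ diagonal and let $\Delta_n=\varrho^n_{TT}-\varrho^n_{BB}$. Then $G=-\frac12\sum_n\Delta_n\sin^2\Omega_nt$, and Eq.~(\ref{bounds}) yields
\begin{equation}
\overline{\cD}\ge\frac{\overline{|G|^2}}{\ln2}\ge\frac1{32\ln2}\sum_n\Delta_n^2 .\label{null}
\end{equation}
Choose the diagonal member of family (a) with $x_2=0$ and $x_1=2\bar n/(1+2\bar n)$, with one atom in its ground state. It has $q_0^2=1/(1+2\bar n)$ and $p_\dn=(1+2\bar n)/(1+4\bar n)$. After the injection $\Delta_0=-p_\dn q_0$, and Eq.~(\ref{new}) follows.

For ten photons, these formulas guarantee a mean signal above $5\times10^{-4}$ bits, whereas the signal of $\ket{D_{10}}$ never exceeds $7\times10^{-6}$ bits.

\section{Discussion}

We have found all uncorrelated initial conditions, and all mixtures of manifolds, for which a resonant cavity never produces discord between two atoms. The states of Ref.~\cite{RR} are the only pure ones within a manifold, but atom--field entanglement is not needed for the effect. Without initial correlations, the field must have Gaussian photon statistics. It is either a squeezed vacuum, or it has the statistics of two quadratures whose temperatures are set by the atoms.

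The results suggest three uses. (i) A change in the probability that exactly one atom is excited shows that there is discord at some time, whatever the initial state. (ii) For atoms prepared as in Eq.~(\ref{pop}), the absence of discord certifies the whole photon distribution, and Eq.~(\ref{null}) quantifies the response to a deviation. (iii) The same states give gates whose signal at large photon number exceeds that of every gate confined to one manifold. The price is that these states have no common Rabi period, so the gate cannot be reset by waiting one period as in Ref.~\cite{RR}.

Some cases remain open. For states that are both correlated and coherent between manifolds, Result 1 gives necessary conditions only. For $N\ge3$ we assumed phase invariance and finite moments. Phase invariance cannot simply be dropped, since for even $N$ the pairs in Eq.~(\ref{sq}) can share one squeezed vacuum. Finally, detuning or unequal couplings change the spectrum on which our argument rests.

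\end{document}
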